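# Vortex strings and nonlinear sound waves in superfluids

Claude

*Autonomous unpublished manuscript*

We study vortex strings of arbitrary shape in a compressible superfluid flow, described by the three-dimensional Gross–Pitaevskii equation. The flow may be a sound wave of finite amplitude and may be supersonic. We first prove that, in the limit of thin cores, a string exerts the stress of a line whose tension is proportional to the local density, however the flow stretches it. From this we obtain a closed vortex equation and the equations for the sound which the string emits, with errors smaller than the tension terms. The results hold for all well-prepared initial data, and no cutoff or core ansatz is imposed at later times.

&nbsp;

Lee [1] found an exact expression for the velocity of a vortex string, containing a flow term, a curvature term and a density gradient term. As he pointed out, it is not an equation of motion, because it involves an unknown field $\Phi$ at the core. He also obtained an effective action for strings and sound, which uses a cutoff and assumes small density fluctuations, and he asked about supersonic motion. Here we close the vortex equation in any smooth background flow that is fast compared with the self-induced motion of the string. We will prove that the vorticity follows

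$$
\dot R=u+\frac{\hbar L}{2}\,\tau\times(\kappa-\nabla\ln\rho) \tag{1}
$$

up to $o(\hbar L)$. Here $\rho$ and $u$ are the density and velocity of the vortex-free flow, $\tau$ and $\kappa$ are the unit tangent and the curvature vector, and $L$ is the logarithm of the inverse core size. We will also determine the emitted sound to the corresponding accuracy.

The form of Eq. (1) is known for stationary backgrounds from matched asymptotics and variational arguments [2]. Proofs are available for point vortices in the plane, including a static inhomogeneous density [3]. In three dimensions there are proofs for rings and nearly parallel strings [4]. The strongest result we know for general curves is that of del Pino, Juneman, Musso and Wei [5]. For each smooth embedded binormal flow they construct a particular family of solutions which follows it, and they find the Biot–Savart correction. Their fluid has no background flow, and its Mach number tends to zero with the core size. We treat the complementary range of larger Mach numbers, where the string is stretched and compressed, and we allow every well-prepared initial state.

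On the side of the action, the two-form description has been developed into an effective string theory with a logarithmically running tension [6]. A regularized variational model coupling strings to the wave function was proposed recently [7]. To our knowledge, no coupled equations for general strings and finite-amplitude sound have been proved to follow from the field equation.

Our proof borrows several ideas: division by a vortex-free solution [3,8], an energy measured relative to a prescribed current [9], an extension of the tangent vector off the curve [10], and the product estimate of Sandier and Serfaty [11]. The obstacle is that a strain can make the circulating flow elliptical. This changes the stress at first order but the energy only at second order, so an energy estimate alone does not close. The new step is to split the flow at the distance $\sqrt{\hbar L}$ from the string and to cancel the strain by different mechanisms on the two sides.

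We take the length and time scales of the flow as units, set the particle mass to one, and write the field equation on $[0,t_*]\times\mathbb R^3$ as

$$
i\hbar\,\partial_t\psi=\tfrac12(-i\hbar\nabla+A)^2\psi+V\psi+c^2(|\psi|^2-1)\psi , \tag{2}
$$

with external potentials $A$ and $V$. The sound speed at unit density is $c$ and the core size is $\varepsilon=\hbar/c$. With $L=\ln(1/\varepsilon)$, we consider the limit

$$
\varepsilon\to0,\qquad \hbar L\to0,\qquad c\ge1 . \tag{3}
$$

Thus the Mach number may be fixed and arbitrarily large, or it may tend to zero more slowly than $\varepsilon L$. The regime of [5] is $\hbar L\sim1$.

Let $\Psi$ be a solution of Eq. (2) without zeros, and put $\rho=|\Psi|^2$ and $u=\hbar\,\mathrm{Im}(\nabla\Psi/\Psi)+A$. Then $\partial_t\rho+\nabla\cdot(\rho u)=0$. *We assume that $1/\rho$, $\rho$, $u$ and each of their space-time derivatives are bounded uniformly in $\varepsilon$.*

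There are many such backgrounds. For $A=V=0$ and $c=1$, take any potential solution of the compressible Euler equations on $[0,t_*]$ with $\rho>0$, and with $\rho-1$ and the velocity potential in all Sobolev spaces. The WKB theorem [12] supplies a corresponding $\Psi$. Its density and velocity differ from the classical ones by $O(\hbar^2)$, the size of the quantum pressure. With external fields, every uniformly smooth mass-conserving flow occurs: take $\Psi=\sqrt\rho$ and $A=u$, and solve the real part of Eq. (2) for $V$.

For a solution $\psi$ containing vortices we set $w=\psi/\Psi$. We consider solutions with $w-1\in C^1([0,t_*];H^k)$ for all $k$, which for $A=V=0$ are provided by the standard Cauchy theory [13]. With $D=\partial_t+u\cdot\nabla$, Eq. (2) becomes

$$
iDw=-\frac{\hbar}{2\rho}\nabla\cdot(\rho\nabla w)+c\sigma w\equiv F,\qquad \sigma=\frac{\rho(|w|^2-1)}{\varepsilon}. \tag{4}
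$$

Writing $\langle a,b\rangle=\mathrm{Re}(\bar ab)$, we define

$$
j=\langle iw,\nabla w\rangle,\quad J=\tfrac12\nabla\times j,\quad T_{ik}=\langle\partial_iw,\partial_kw\rangle,\quad \Pi=\rho T+\tfrac12\sigma^2\mathbf 1 . \tag{5}
$$

The density of $\psi$ is $\rho+\varepsilon\sigma$ and its current is $|\psi|^2u+\hbar\rho j$. The field $J$ is the vorticity, normalized so that a unit vortex carries flux $\pi$.

Let $G_{ik}=\partial_ku_i$, let $S$ be the symmetric part of $G$, and put $\mathcal LX=DX+G^TX$. Eq. (4) gives

$$
D|w|^2=2\langle iw,F\rangle,\qquad \mathcal Lj=2\langle F,\nabla w\rangle-\nabla\langle w,F\rangle .
$$

On inserting $F$, the gradients of $|\nabla w|^2$ cancel and we get

$$
\begin{aligned}
&D\sigma+\sigma\nabla\cdot u+c\nabla\cdot(\rho j)=0,\\
&\mathcal Lj+c\nabla\sigma=-\frac\hbar\rho\nabla\cdot\Pi+\frac{\hbar\varepsilon}4\nabla\Big[\frac1\rho\nabla\cdot\Big(\rho\nabla\frac\sigma\rho\Big)\Big].
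\end{aligned} \tag{6}
$$

As in Lighthill's analogy [14], these exact equations are linear acoustics driven by a stress. In the derivative of the energy $E=\frac12\int(\rho|\nabla w|^2+\sigma^2)$, the terms containing $Dw$ add up to $(2/\hbar)\int\rho\langle F,Dw\rangle=0$. What remains is

$$
\dot E=-\int S:\Pi . \tag{7}
$$

For smooth compactly supported $\phi$, $Y$ and $X$, Eq. (6) and its curl give

$$
\begin{aligned}
\frac d{dt}\int(\phi\sigma+\rho Y\cdot j)={}&\int\sigma\big(D\phi+c\nabla\cdot(\rho Y)\big)+\int\rho j\cdot(DY-GY+c\nabla\phi)\\
&+\hbar\int\nabla Y:\Pi-\frac{\hbar\varepsilon}4\int\frac\sigma\rho\nabla\cdot\Big(\rho\nabla\frac{\nabla\cdot(\rho Y)}\rho\Big),
\end{aligned} \tag{8}
$$

$$
\frac d{dt}\int X\cdot J=\int\mathcal LX\cdot J+\frac\hbar2\int\nabla\Big(\frac{\nabla\times X}\rho\Big):\Pi . \tag{9}
$$

Let $\Gamma_0$ be a fixed finite union of disjoint smooth oriented closed curves, which may be knotted or linked. Let $\Gamma_t$ be its image under the flow of $u$, parametrized by $R(t,\lambda)$ with $\partial_tR=u(t,R)$. We write $\oint$ for the arclength integral over $\Gamma_t$, and $P=\mathbf 1-\tau\otimes\tau$. We call the initial data *well prepared* if

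$$
E(0)\le\pi L\oint\rho+o(L),\qquad \Big|\int X\cdot J(0)-\pi\oint X\cdot\tau\Big|\le o(\hbar L)\,\|X\|_{W^{1,\infty}} \tag{10}
$$

for all smooth compactly supported $X$.

Such data exist. A Seifert surface gives a phase factor which equals one far away and winds uniformly around $\Gamma_0$ near it [15]. Multiply this factor by a profile which vanishes linearly on $\Gamma_0$ and equals one beyond distance $\varepsilon$. The two errors in Eq. (10) are then $O(1)$ and $O(\varepsilon)$.

From now on we assume Eq. (10). Eq. (7) then gives $E\le CL$. All estimates below are uniform on $[0,t_*]$. A *test field* is smooth and may depend on $\varepsilon$, provided its support lies in a fixed compact set and each derivative is uniformly bounded. Everything will follow from the next statement.

**Theorem 1.** *We have $\int\sigma^2=o(L)$. For every symmetric matrix field $M$ which is uniformly bounded together with each of its derivatives,*

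$$
\int M:\Pi=\pi L\oint\rho\,\mathrm{tr}(PM)+o(L). \tag{11}
$$

*In particular, $E=\pi L\oint\rho+o(L)$.*

To prove this, we introduce the intermediate scale

$$
\ell=\sqrt{\hbar L},\qquad \Lambda=\ln(\ell/\varepsilon)=L-\ln(1/\ell). \tag{12}
$$

Since $\varepsilon\le\ell^2\to0$, we have $L/2\le\Lambda\le L$.

The curves $\Gamma_t$ have tubular neighbourhoods of a fixed radius. In this tube let $p$ be the point of $\Gamma_t$ nearest to $x$, put $y=x-p$ and $d=|y|$, and extend $\tau$ by its value at $p$. Because $\Gamma_t$ moves with the flow, $D$ preserves the order to which a smooth function vanishes on it. Define

$$
\theta=\tfrac12\mathrm{tr}(PS),\qquad S^\circ=PSP-\theta P,\qquad b=(\tau\times y)\cdot Sy .
$$

The matrix $S^\circ$ is the part of the strain which makes circles around the string elliptical. We need the relations

$$
\begin{aligned}
D\tau&=PG\tau+O(d), & D(d^2)&=2y\cdot Sy+O(d^3),\\
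\mathcal L(\tau\times y)&=2\theta\,\tau\times y+O(d^2),\qquad & \nabla b\times\tau&=-2S^\circ y+O(d^2).
\end{aligned} \tag{13}
$$

The first is the motion of a material tangent. The second holds because $Dp-u(p)$ is parallel to $\tau$, so that $PDy=PGy+O(d^2)$. The third follows from these facts and the identity

$$
G\tau\times y+\tau\times Gy+G^T(\tau\times y)=(\mathrm{tr}\,G)\,\tau\times y .
$$

The fourth is seen in an oriented normal frame, where $b=S^\circ_{12}(y_1^2-y_2^2)-2S^\circ_{11}y_1y_2$.

Outside the distance $\ell$, the strain will be absorbed by a small change of density. Let $r^2=d^2+\ell^2$, and let $\zeta(d)$ be a fixed cutoff, supported in the tube and equal to one near the string. Put

$$
B_*=-\zeta\rho\,\tau\ln r,\qquad v=\frac{\nabla\times B_*}\rho=\zeta\,\frac{\tau\times y}{r^2}-\frac{\nabla\times(\zeta\rho\tau)}{\rho}\ln r,\qquad \sigma_*=-\frac{\zeta b}{c\,r^2}. \tag{14}
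$$

Then $\nabla\cdot(\rho v)=0$, $|v|\le C/r$ and $|\nabla v|\le C/r^2$. The functions $\sigma_*$, $D\sigma_*$ and $D\ln r$ are bounded. Eq. (13) gives

$$
\mathcal L\frac{\tau\times y}{r^2}=\frac{2\theta\ell^2-2y\cdot S^\circ y}{r^4}\,\tau\times y+O(1),
$$

$$
\nabla\frac b{r^2}=\frac{\ell^2\nabla b-2(y\cdot S^\circ y)\,\tau\times y}{r^4}+O(1).
$$

The terms containing $y\cdot S^\circ y$ agree, so the residual $\Theta=\mathcal Lv+c\nabla\sigma_*$ satisfies

$$
|\Theta|\le C\big(1+|\ln r|+\ell^2/r^3\big),\qquad \|\Theta\|_{L^2}\le C . \tag{15}
$$

Integration in polar coordinates gives

$$
\int\rho\,v\cdot Mv=\pi\ln(1/\ell)\oint\rho\,\mathrm{tr}(PM)+O(1),\qquad \int_{d<2\ell}|v|^2=O(1). \tag{16}
$$

In integrals quadratic in $v$ or $\Theta$ we may insert or remove a factor $|w|^2$. The error is at most $C\varepsilon\|\sigma\|_{L^2}\|r^{-2}\|_{L^2(\mathrm{tube})}\le C\varepsilon\sqrt L/\ell$, which tends to zero.

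Inside the distance $\ell$ we use a weight with elliptical level sets. Choose a smooth nonincreasing function $g$ with $g(s)=1-s$ for $s\le\frac12$ and $g(s)=0$ for $s\ge1$. Put

$$
q=\mu d^2-\frac L\Lambda\,b,\qquad f=g(q/\ell^2), \tag{17}
$$

where the constant $\mu$ is so large that $q\ge d^2$. We extend $f$ by zero, so it is supported in $d\le\ell$. With $z=d/\ell$, we have $z^2/8\le1-f\le Cz^2$ and $Df=O(z^2)$ for $z\le2$. For any test field $\alpha$, in the same region,

$$
\hbar\Lambda\,\nabla\Big(\frac{\nabla\times(f\alpha)}\rho\Big)=-\frac{\Lambda}{L\rho}\,\nabla(\nabla q\times\alpha)\Big|_p+O(z^2+\ell). \tag{18}
$$

On the string, $\nabla q=0$ and the symmetric matrix $\nabla^2q$ annihilates $\tau$. Hence the leading matrix in Eq. (18) has zero trace and zero $\tau\tau$ component, and so its normal trace vanishes. For $\alpha=\rho\tau$, Eq. (13) shows that its symmetric part is $-2S^\circ$. This is the reason for the coefficient of $b$ in Eq. (17).

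We next need an inequality relating stress to vorticity in the thin tube. Let $\chi(z)$ be a smooth cutoff with values in $[0,1]$, equal to one for $z\le1$ and zero for $z\ge2$. Call a pair $(M,X)=\chi(\tilde M,\tilde X)$ *admissible* if $\tilde M$ is symmetric and, for $z\le2$, both fields are $O(1)$ with gradients $O(1/\ell)$. We associate with it a number and a Hermitian matrix,

$$
Q[M,X]=\tfrac12\int M:T-\Lambda\int X\cdot J,\qquad N\xi=M\xi+iX\times\xi\quad(\xi\in\mathbb C^3), \tag{19}
$$

and write $N=\chi\tilde N$.

**Lemma 1.** *If $(M,X)$ is admissible and $N\ge0$ everywhere, then $Q[M,X]\ge-o(L)$, uniformly over pairs with the same bounds.*

We use the following case of Theorem 1 of [11]. Let $\eta\to0$, and let maps $w$ on the unit ball satisfy

$$
\mathcal E\equiv\int\Big(\tfrac12|\nabla w|^2+\frac{(1-|w|^2)^2}{4\eta^2}\Big)\le\nu|\ln\eta|,\qquad 1\le\nu\le C|\ln\eta| .
$$

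Then along a subsequence $J/\nu$ converges to a measure $J_*$ in the dual of $C_c^{0,1/2}$. Moreover, for continuous compactly supported vector fields $a$ and $a'$,

$$
\liminf\frac{\|a\cdot\nabla w\|_{L^2}\|a'\cdot\nabla w\|_{L^2}}{\nu|\ln\eta|}\ge\Big|\int(a\times a')\cdot J_*\Big| . \tag{20}
$$

Cover the thin tube by $O(1/\ell)$ balls of radius $\ell$ with bounded overlap. Take a nonnegative partition of unity with gradients $O(1/\ell)$, supported in the concentric balls of half the radius. Rescaling a ball to unit size replaces $\varepsilon$ by $\eta=\varepsilon/\ell$, for which $|\ln\eta|=\Lambda$. The contribution of that ball to $Q$ is $\ell Q'$, where $Q'$ has the form (19) with uniformly Lipschitz fields. It suffices to show, for each $\delta>0$ and all small $\eta$, that

$$
Q'\ge-\delta(\mathcal E+\Lambda).
$$

Indeed, summing over the balls then gives $Q\ge-C\delta(E+\Lambda)\ge-C\delta L$.

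Suppose this bound fails along a sequence. Since $N\ge0$ implies $M\ge0$,

$$
\delta\mathcal E\le\Lambda\Big|\int X\cdot J\Big|\le C\Lambda\|w\|_{L^2}\|\nabla w\|_{L^2}\le C\Lambda\big(\sqrt{\mathcal E}+\eta\mathcal E\big).
$$

Thus $\mathcal E\le C\Lambda^2$, and Eq. (20) applies with $\nu=1+\mathcal E/\Lambda$. Along a further subsequence the pairs converge in $C^{0,1/2}$ to a pair $(M,X)$ with $N\ge0$. Write the columns of the continuous matrix $N^{1/2}$ as $a_k+ia_k'$. Then

$$
M=\sum_k(a_k\otimes a_k+a'_k\otimes a'_k),\qquad X=\sum_ka_k\times a'_k .
$$

Eq. (20) and the arithmetic–geometric mean inequality give $\liminf Q'/(\nu\Lambda)\ge0$. This contradicts $Q'<-\delta\nu\Lambda$ and proves Lemma 1.

The basic admissible pair is $(\chi\rho\mathbf 1,\rho f\tau)$. Call its number $Q_0$ and its matrix $N_0$. Let $e=(e_1-ie_2)/\sqrt2$, where $(e_1,e_2,\tau)$ is any oriented orthonormal frame, so that $i\tau\times e=-e$. The eigenvalues of $N_0$ are $\chi\rho(1-f)$, $\chi\rho$ and $\chi\rho(1+f)$, and the first has eigenvector $e$. Lemma 1 therefore gives $Q_0\ge-o(L)$.

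**Lemma 2.** *Suppose an admissible pair satisfies $e^*\tilde Ne=O(z^2+\ell)$. Then for every $\delta>0$ there is a constant $K_\delta$ with $|Q[M,X]|\le K_\delta Q_0+\delta L+o(L)$. If also $\tilde Ne=O(z+\ell)$, then $|Q[M,X]|\le KQ_0+o(L)$ for some constant $K$.*

To see this, write $\xi=\xi_0e+\xi'$ with $\xi'\perp e$. Then

$$
\xi^*N_0\xi\ge C^{-1}\chi\,(z^2|\xi_0|^2+|\xi'|^2),
$$

$$
|\xi^*\tilde N\xi|\le C(z^2+\ell)|\xi_0|^2+2|\tilde Ne|\,|\xi_0||\xi'|+C|\xi'|^2 .
$$

Young's inequality gives $\pm N\le K_\delta N_0+(\delta+C\ell)\chi\mathbf 1$ in the first case, and $\pm N\le KN_0+C\ell\chi\mathbf 1$ in the second. Apply Lemma 1 to the differences and use $Q[\chi\mathbf 1,0]\le CL$. After renaming $\delta$, this proves Lemma 2.

We can now define the quantity which measures the distance from an ideal string:

$$
H=E-\int(\rho v\cdot j+\sigma_*\sigma)+\tfrac12\int\rho|v|^2-\Lambda\int\rho f\tau\cdot J . \tag{21}
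$$

Put $\nabla_vw=\nabla w-ivw$, and let $T^v$ be the tensor $T$ formed with $\nabla_v$. Explicitly,

$$
T^v=T-v\otimes j-j\otimes v+|w|^2v\otimes v .
$$

By Eq. (16), $\int\chi|T^v-T|=O(\sqrt L)$. Also $\int\sigma_*\sigma=O(\sqrt L)$. Therefore

$$
H=H_{\rm out}+Q_0+O(\sqrt L),\qquad H_{\rm out}=\tfrac12\int\big[(1-\chi)\rho|\nabla_vw|^2+\sigma^2\big]. \tag{22}
$$

We first evaluate $H$ at $t=0$. We have $\int\rho v\cdot j=2\int B_*\cdot J$, and the field $2B_*+\Lambda\rho f\tau$ has $W^{1,\infty}$ norm $O(L/\ell)$. Eqs. (10), (12) and (16) give

$$
H(0)\le\pi\big[L-2\ln(1/\ell)+\ln(1/\ell)-\Lambda\big]\oint\rho+o(L)=o(L).
$$

To differentiate $H$, use Eq. (7), and Eq. (8) with $(\phi,Y)=(\sigma_*,v)$. Since $\nabla\cdot(\rho v)=0$, the last term of Eq. (8) drops out. We also have

$$
Dv-Gv+c\nabla\sigma_*=\Theta-2Sv,\qquad \frac d{dt}\,\tfrac12\!\int\rho|v|^2=\int\rho\,v\cdot(\Theta-Sv).
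$$

The derivative of all but the last term of Eq. (21) is thus exactly

$$
-\int\rho S:T^v-\tfrac12\int\sigma^2\nabla\cdot u+\varepsilon\int\sigma\,v\cdot Sv-\int\rho\,\Theta\cdot(j-v)-\int\sigma D\sigma_*-\hbar\int\nabla v:\Pi . \tag{23}
$$

The last four integrals are $O(\sqrt L)$. This follows from Eqs. (15) and (16), the bound $E\le CL$, and $\hbar|\nabla v|\le C/L$.

Split the first integral with $\chi$, and differentiate the last term of Eq. (21) by Eq. (9). The $\sigma^2$ part of $\Pi$ has a bounded coefficient by Eq. (18). We obtain

$$
\dot H\le CH_{\rm out}+Q[M_1,X_1]+O(\sqrt L), \tag{24}
$$

where

$$
M_1=-2\chi\rho S-\hbar\Lambda\rho\,\mathrm{sym}\nabla\Big(\frac{\nabla\times(\rho f\tau)}\rho\Big),\qquad X_1=\mathcal L(\rho f\tau).
$$

This pair is admissible. Let $m=PS\tau$. Eqs. (13) and (18), together with $D\rho=-\rho\,\mathrm{tr}\,S$, give

$$
\begin{aligned}
\tilde M_1&=-2\rho\big[\theta P+(\tau\cdot S\tau)\,\tau\otimes\tau+\tau\otimes m+m\otimes\tau\big]+O(z^2+\ell),\\
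\tilde X_1&=2\rho\,(m-\theta\tau)+O(z^2+\ell).
\end{aligned} \tag{25}
$$

The elliptical strain $S^\circ$ has cancelled. Since $i\tau\times e=-e$ and $im\times e=(m\cdot e)\tau$, the remaining terms cancel on $e$:

$$
\tilde N_1e=2\rho\big[-\theta e-(m\cdot e)\tau+(m\cdot e)\tau+\theta e\big]+O(z^2+\ell)=O(z^2+\ell).
$$

The second part of Lemma 2 applies. As $H_{\rm out}\ge0$ and $Q_0\ge-o(L)$, Eqs. (22) and (24) yield $\dot H\le KH+o(L)$. Gronwall's inequality gives $H\le o(L)$, and hence

$$
H_{\rm out}=o(L),\qquad Q_0=o(L). \tag{26}
$$

In particular $\int\sigma^2=o(L)$. Moreover, by the first part of Lemma 2, every admissible pair with $e^*\tilde Ne=O(z^2+\ell)$ now has $Q=o(L)$.

It remains to show that the thin tube still carries one quantum of circulation. Let $\alpha$ be a test field solving $\mathcal L\alpha=0$, so that $\oint\alpha\cdot\tau$ is constant in time. Eq. (9) gives

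$$
\frac d{dt}\,\Lambda\!\int f\alpha\cdot J=Q\Big[\hbar\Lambda\rho\,\mathrm{sym}\nabla\Big(\frac{\nabla\times(f\alpha)}\rho\Big),\,-\alpha Df\Big]+O\Big(\int\sigma^2\Big).
$$

For a real symmetric matrix, $e^*Me=\frac12\mathrm{tr}(PM)$. The leading term of Eq. (18) has zero normal trace and $Df=O(z^2)$, so the right-hand side is $o(L)$. Evaluating the initial value by Eq. (10), we find

$$
\int f\alpha\cdot J=\pi\oint\alpha\cdot\tau+o(1). \tag{27}
$$

The field $\alpha$ can be prescribed at any one time and transported backwards. Eq. (27) therefore holds for every test field at every time.

Given $M$ as in Theorem 1, choose $\alpha=\zeta\rho\,\mathrm{tr}(PM)\,\tau$. The pair $(2\chi\rho M,f\alpha)$ has $e^*\tilde Ne=\rho\,\mathrm{tr}(PM)(1-f)=O(z^2)$, so its $Q$ is $o(L)$. With Eq. (27), this says

$$
\int\chi\rho\,M:T=\pi\Lambda\oint\rho\,\mathrm{tr}(PM)+o(L).
$$

In the remaining region, write $\nabla w=\nabla_vw+ivw$. Eqs. (16) and (26) and the Cauchy–Schwarz inequality give

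$$
\int(1-\chi)\rho\,M:T=\pi\ln(1/\ell)\oint\rho\,\mathrm{tr}(PM)+o(L).
$$

The two logarithms add up to $L$, which completes the proof of Theorem 1.

We now derive the vortex equation. On $\Gamma_t$, define $W=\frac12\tau\times(\kappa-\nabla\ln\rho)$. Integration by parts along the string gives

$$
\oint\rho P:\nabla Y=\oint\big[\nabla\cdot(\rho Y)+2\rho Y\cdot(W\times\tau)\big]. \tag{28}
$$

Define the corrected string $R_\varepsilon$ by

$$
R_\varepsilon=R+\hbar LZ,\qquad \partial_tZ=GZ+W,\qquad Z(0)=0 . \tag{29}
$$

Taylor expansion shows that $R_\varepsilon$ solves Eq. (1) with a residual $O(\hbar^2L^2)$.

Fix a time $t_1$ and a test field $X$, and solve $\mathcal L\alpha=0$ with $\alpha(t_1)=X$. The field $Y=\rho^{-1}\nabla\times\alpha$ satisfies $\nabla\cdot(\rho Y)=0$ and $DY=GY$. Eqs. (9)–(11) and (28) give

$$
\int X\cdot J(t_1)=\pi\oint_{\Gamma_{t_1}}X\cdot\tau+\pi\hbar L\int_0^{t_1}dt\oint\rho Y\cdot(W\times\tau)+o(\hbar L).
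$$

Let $R'=\partial_\lambda R$. Since $\partial_tR'=GR'$ and $D\rho=-\rho\,\mathrm{tr}\,G$,

$$
\frac d{dt}\big[\rho\det(Y,Z,R')\big]=\rho\det(Y,W,R').
$$

The double integral is therefore $\int(\nabla\times X)\cdot(Z\times R')\,d\lambda$, evaluated at $t_1$. This is the first variation of $\int X\cdot dR$ under the displacement $Z$. We have proved the following.

**Theorem 2.** *In the limit (3), for well-prepared data and every test field $X$, uniformly on $[0,t_*]$,*

$$
\int X\cdot J(t)=\pi\int X(R_\varepsilon)\cdot\partial_\lambda R_\varepsilon\,d\lambda+o(\hbar L). \tag{30}
$$

It is instructive to compare this with Eq. (10) of [1]. In our units, the normal velocity there is the normal part of

$$
\hbar\nabla\mathrm{Arg}\,\Phi+A+\tfrac\hbar2\,\tau\times(\kappa-\nabla\ln|\Phi|^2).
$$

Theorem 2 says that for the vorticity one may replace the unknown $\Phi$ by the known background $\Psi$, provided the last term is multiplied by $L$. No other term appears at order $\hbar L$, even in an accelerating or supersonic flow.

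As an example, take $A=V=0$ and $c=1$. Suppose that in some region the background is a plane simple wave running along $+x$ into fluid of unit density, and that a straight piece of the string lies along the third axis. Such a wave obeys $D\rho=-\sqrt\rho\,\partial_x\rho$, up to the negligible quantum pressure. Then $W_y=-\frac12\partial_x\ln\rho=\frac12\rho^{-3/2}D\rho$, and Eq. (29) integrates to the sideways displacement

$$
\hbar LZ_y=\hbar L\,\big(1-\rho^{-1/2}\big). \tag{31}
$$

Until the wave breaks, this depends only on the present density at the string, whatever the amplitude and shape of the wave. It is a dynamical counterpart of the drift in a tilted container described in [1].

We turn to the sound produced by the string, and now keep $c$ bounded. Let $\delta_\Gamma$ be arclength measure on $\Gamma_t$. Let $(\bar\sigma,\bar\jmath)$ be the distributional solution of the linear symmetric hyperbolic system

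$$
\begin{aligned}
&D\bar\sigma+\bar\sigma\nabla\cdot u+c\nabla\cdot(\rho\bar\jmath)=0,\\
&\mathcal L\bar\jmath+c\nabla\bar\sigma=-\frac{\pi\hbar L}\rho\nabla\cdot(\rho P\delta_\Gamma)=\pi\hbar L\big(2W\times\tau\,\delta_\Gamma-\nabla\delta_\Gamma\big),
\end{aligned} \tag{32}
$$

with the same initial values as $(\sigma,j)$. The two forms of the source agree by Eq. (28). The circulation of the string is contained in the initial value of $\bar\jmath$, and it radiates as the flow moves it. The source adds the Magnus force of the slipping string and a shift of the chemical potential on the string.

To compare the two solutions, prescribe test fields $(\phi,Y)$ at time $t_1$ and solve backwards

$$
D\phi+c\nabla\cdot(\rho Y)=0,\qquad DY-GY+c\nabla\phi=0 . \tag{33}
$$

This system becomes symmetric when the second equation is multiplied by $\rho$. Energy estimates and finite propagation speed show that its solution remains a pair of test fields. The first two terms of Eq. (8) then vanish, and the last is $O(\hbar\varepsilon\sqrt L)$. Theorem 1 gives

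$$
\Big[\int(\phi\sigma+\rho Y\cdot j)\Big]_0^{t_1}=\pi\hbar L\int_0^{t_1}dt\oint\rho P:\nabla Y+o(\hbar L).
$$

By Eq. (32), the same identity holds without error for $(\bar\sigma,\bar\jmath)$. Subtracting, we obtain our last result.

**Theorem 3.** *In the limit (3) with $c$ bounded, and for well-prepared data, $\sigma-\bar\sigma$ and $j-\bar\jmath$ are $o(\hbar L)$ when integrated against test fields, uniformly on $[0,t_*]$. In this sense,*

$$
|\psi|^2=\rho+\varepsilon\bar\sigma+o(\hbar^2L).
$$

The equations just proved can be summarized in dual variables. For $A=V=0$, write the total density and current as $n=\nabla\cdot\mathcal C$ and $nU=\nabla\times B-\partial_t\mathcal C$, and consider

$$
I=\int dt\Big\{\int\Big[\frac{n|U|^2}2-\frac{c^2(n-1)^2}2\Big]-2\pi\hbar\oint(B+\mathcal C\times\dot R)\cdot\tau-\pi\hbar^2L\oint n\Big\}. \tag{34}
$$

Here the line integrals run over the dynamical string. This action belongs to the class considered in [6], and unlike Eq. (23) of [1] it is nonlinear in the sound field. Varying $B$, $\mathcal C$ and $R$ gives

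$$
\begin{gathered}
\nabla\times U=2\pi\hbar\,\tau\delta_\Gamma,\\
\partial_tU+\nabla\big(\tfrac12|U|^2+c^2n+\pi\hbar^2L\delta_\Gamma\big)=2\pi\hbar\,\dot R\times\tau\,\delta_\Gamma,\\
(\dot R-U)\times\tau=\tfrac12\hbar L\,(\kappa-P\nabla\ln n).
\end{gathered}
$$

Put $n=\rho+\varepsilon\bar\sigma$ and $U=u+\hbar\bar\jmath$. Drop the products of two perturbations and the self-field on the string, whose logarithmic parts the tension represents. What remains is Eqs. (1) and (32). The reduction of Eq. (34) is only a formal rule, but Theorems 2 and 3 show that the equations it produces are the correct ones.

Several questions remain open. Our error terms do not resolve velocities of order $\hbar$ without a logarithm, where the nonlocal Biot–Savart field, the core constant and the reaction of the emitted sound enter. Theorem 2 locates the vorticity and says nothing about the regularity of the zero set of $\psi$. Finally, the background must stay smooth on the time interval considered, so the passage of a string through a dispersive shock requires a different argument.

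&nbsp;
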